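\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\tr}{Tr}

\title{A Short Proof that Primitive Strongly Regular Graphs are Pseudocores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Roberson's theorem that a homomorphism between primitive strongly regular graphs with equal parameters is an isomorphism or a coloring. We prove the theorem in its full form, in which the parameters may differ and only the cosines of the two graphs are compared. The known proof propagates a local condition along paths in the second neighborhood of a vertex, and so needs a separate theorem saying that second neighborhoods are connected. We replace both that theorem and the propagation by one linear equation, which counts the neighbors of a vertex in a fiber of the homomorphism. The same proof applies to some regular graphs whose second neighborhoods are disconnected.
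\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{homomorphism} from a graph $G$ to a graph $H$ is a map $\varphi\colon V(G)\to V(H)$ that sends edges to edges. It is a \emph{coloring} if its image is a clique, and an \emph{endomorphism} if $G=H$. A graph is a \emph{core} if all of its endomorphisms are automorphisms, and a \emph{pseudocore} if each of them is an automorphism or a coloring.

A $k$-regular graph on $n$ vertices, neither complete nor edgeless, is \emph{strongly regular} with parameters $(n,k,\lambda,\mu)$ if two distinct vertices have $\lambda$ common neighbors when they are adjacent and $\mu$ when they are not. It is \emph{primitive} if both it and its complement are connected. A primitive graph has $1\le\mu<k$, since $\mu=0$ gives a disjoint union of cliques and $\mu=k$ gives a complete multipartite graph.

Cameron \& Kazanidis~\cite{CK} proved that a rank 3 graph is a core or has an endomorphism onto a clique, and they conjectured the same for all strongly regular graphs. Godsil \& Royle~\cite{GR} confirmed this for several families that come from partial geometries. Roberson~\cite{Rob} then settled the conjecture by showing that every primitive strongly regular graph is a pseudocore. He deduced this from a theorem on homomorphisms between two strongly regular graphs, which is Theorem~\ref{thm:main} below.

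Roberson's proof has three stages. First, a semidefinite argument shows that a certain ``homomorphism matrix'' has its columns in the least eigenspace of $G$. Second, he deduces that if $\varphi$ preserves one non-edge at a vertex $v$, then it preserves all non-edges at $v$. This is an induction along paths in the subgraph induced by the vertices at distance two from $v$, and it depends on the theorem of Gardiner, Godsil, Hensel \& Royle~\cite{GGHR} that this subgraph is connected. Third, the conclusion is passed from vertex to vertex through the complement of $G$. We know of no other proof. Geertsema, Godsil \& Guo~\cite{GGG} extend the method to distance-regular graphs, where the connectivity of the last neighborhood becomes a hypothesis. Ge, Knauer \& Koolen~\cite{GKK} use Roberson's theorem as an ingredient in showing that non-bipartite antipodal distance-regular graphs of diameter three or four are pseudocores.

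The proof given here needs neither the connectivity theorem nor the induction that uses it. Roberson evaluates an eigenvector equation at the vertices whose images are \emph{not} adjacent to $\varphi(v)$. We evaluate it also at the vertices whose images \emph{are} adjacent to $\varphi(v)$. It says that all of these vertices have the same weighted number of neighbors, and comparing any two of them completes the second stage. The semidefinite argument, the evaluation at the first kind of vertex, and the last stage are Roberson's. We prove them again, in a form that does without the homomorphism matrix.

Sections~\ref{sec:srg} and~\ref{sec:main} contain the whole proof, which assumes only the spectral theorem for symmetric matrices. Section~\ref{sec:colorings} recovers the number of colors in a coloring, and Section~\ref{sec:general} weakens the hypotheses on both graphs.

\subsection{Notation}

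Graphs are finite and simple. We write $u\sim v$ if $u$ and $v$ are adjacent, and $u\not\simeq v$ if they are distinct and non-adjacent, in which case we call them \emph{non-neighbors}. The number of neighbors of $u$ in a set $S$ is $d_S(u)$. The all-ones matrix is $J$. If $A$ is an adjacency matrix, then $\bar A=J-I-A$. Numbered statements of~\cite{Rob} refer to the arXiv version.

\section{Cosines of Strongly Regular Graphs}\label{sec:srg}

The material in this section is standard. Let $G$ be a primitive strongly regular graph with parameters $(n,k,\lambda,\mu)$, adjacency matrix $A$, and least eigenvalue $\tau<0$. Counting walks of length two gives $A^2=kI+\lambda A+\mu\bar A$. A $\tau$-eigenvector is orthogonal to the all-ones vector, so $\tau$ is the unique negative root of $x^2-(\lambda-\mu)x-(k-\mu)$. In particular, it is determined by the parameters.

The formula for $A^2$, together with $AJ=kJ$, shows that every polynomial in $A$ is a linear combination of $I$, $A$ and $\bar A$. One such polynomial is the orthogonal projection onto the $\tau$-eigenspace. Scaling it to have unit diagonal, we obtain a positive semidefinite matrix
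\[
E=I+\alpha A+\beta\bar A \qquad\text{with}\qquad AE=\tau E.
\]
The numbers $\alpha$ and $\beta$ are the \emph{adjacency} and \emph{non-adjacency cosines} of $G$. Since $E$ is a Gram matrix, the vertices of $G$ can be assigned unit vectors that have inner product $\alpha$ on edges and $\beta$ on pairs of non-neighbors.

A diagonal entry of $AE=\tau E$ reads $k\alpha=\tau$, and an entry indexed by two non-neighbors reads $\mu\alpha+(k-\mu)\beta=\tau\beta$. Hence
\begin{equation}\label{eq:cosines}
\alpha=\frac{\tau}{k}
\qquad\text{and}\qquad
\beta=h(\mu),
\qquad\text{where}\quad
h(b)=\frac{-\alpha b}{k-b-\tau}.
\end{equation}
The function $h$ is strictly increasing on $[0,k]$, and $\alpha<0<\beta$. (The rows of $E$ sum to zero, which gives the formula $\beta=(-\tau-1)/(n-k-1)$ used in~\cite{Rob}. We will not need it.)

\section{Homomorphisms Between Strongly Regular Graphs}\label{sec:main}

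Keep the notation above for $G$. Let $H$ be a primitive strongly regular graph with the same adjacency cosine $\alpha$ and with non-adjacency cosine $\beta'$, and let $\varphi$ be a homomorphism from $G$ to $H$. Each vertex $v$ of $G$ divides $V(G)$ into the three sets
\[
F=\{w:\varphi(w)=\varphi(v)\},\quad
B=\{w:\varphi(w)\sim\varphi(v)\},\quad
C=\{w:\varphi(w)\not\simeq\varphi(v)\}.
\]
Because $\varphi$ is a homomorphism, every neighbor of a vertex of $F$ lies in $B$. The following lemma is all the linear algebra we need about $\varphi$.

\begin{lemma}\label{lem:counts}
For every choice of $v$, we have
\begin{align}
h(d_B(u))&=\beta' &&\text{for all } u\in C,\label{eq:C}\\
(1-\alpha)\,d_F(u)+(\beta'-\alpha)\,d_C(u)&=-\tau(1-\alpha) &&\text{for all } u\in B.\label{eq:B}
\end{align}
\end{lemma}

\begin{proof}
Assign to the vertices $x$ of $H$ unit vectors $p_x$ with inner product $\alpha$ on edges and $\beta'$ on pairs of non-neighbors. Let $Q$ be the matrix with rows $p_{\varphi(u)}$ for $u\in V(G)$. Then
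\[
\tr\big(Q^T(A-\tau I)Q\big)=\sum_{u,w}(A-\tau I)_{uw}\,\langle p_{\varphi(u)},p_{\varphi(w)}\rangle=nk\alpha-n\tau=0.
\]
As $A-\tau I$ is positive semidefinite, it follows that $AQ=\tau Q$. So the vector $f=Qp_{\varphi(v)}$, which takes the values $1,\alpha,\beta'$ on $F,B,C$ respectively, satisfies $Af=\tau f$.

A vertex $u\in C$ has no neighbor in $F$, so there the equation $Af=\tau f$ reads $d_B(u)\alpha+(k-d_B(u))\beta'=\tau\beta'$. This is~\eqref{eq:C}. At $u\in B$ it reads $d_F(u)+d_B(u)\alpha+d_C(u)\beta'=\tau\alpha$. Subtracting $\big(d_F(u)+d_B(u)+d_C(u)\big)\alpha=k\alpha=\tau$ gives~\eqref{eq:B}.
\end{proof}

We can now prove Roberson's theorem~\cite[Theorem~3.3]{Rob}.

\begin{theorem}\label{thm:main}
Suppose that the primitive strongly regular graphs $G$ and $H$ have equal adjacency cosines, and that their non-adjacency cosines are $\beta$ and $\beta'$ respectively. Let $\varphi$ be a homomorphism from $G$ to $H$.
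\begin{enumerate}
\item If $\beta>\beta'$, then $\varphi$ is a coloring.
\item If $\beta=\beta'$, then $\varphi$ is a coloring or an isomorphism onto an induced subgraph of $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\varphi$ is not a coloring, and take any vertex $v$ for which $C\ne\emptyset$. If $u\in C$ and $y\in F$, then $u\not\simeq y$, and their $\mu$ common neighbors lie in $B$. Thus $d_B(u)\ge\mu$, and $\beta'=h(d_B(u))\ge h(\mu)=\beta$ by~\eqref{eq:C}. This proves the first claim.

Now let $\beta'=\beta$. Then $d_B(u)=\mu$, so every neighbor of $u$ in $B$ is adjacent to $y$. Since $u$ and $y$ were arbitrary,
\begin{equation}\label{eq:star}
\text{a vertex of $B$ with a neighbor in $C$ is adjacent to all of $F$.}\tag{$*$}
\end{equation}
The left side of~\eqref{eq:B} is therefore greater than $(1-\alpha)|F|$ at a vertex of $B$ that has a neighbor in $C$, and it is at most $(1-\alpha)|F|$ at one that has none. But it has the same value at all vertices of $B$, and vertices of the first kind exist because $\mu\ge1$. So all vertices of $B$ are of the first kind, and by~\eqref{eq:star} every vertex of $F$ has neighborhood exactly $B$.

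Since $\mu<k$, this forces $F=\{v\}$, and so $C$ is the set of all non-neighbors of $v$. Each of these has an image distinct from and non-adjacent to $\varphi(v)$, so it can take the role of $v$. The complement of $G$ is connected, and hence $\varphi$ sends every pair of non-neighbors to a pair of non-neighbors. That is, $\varphi$ is an isomorphism onto an induced subgraph of $H$.
\end{proof}

Graphs with equal parameters have equal cosines by~\eqref{eq:cosines}, and they have the same number of vertices. This gives the best known form of the theorem.

\begin{corollary}\label{cor:main}
A homomorphism between primitive strongly regular graphs with equal parameters is an isomorphism or a coloring. In particular, every primitive strongly regular graph is a pseudocore.
\end{corollary}

\section{Cliques and Colorings}\label{sec:colorings}

Roberson also shows that a coloring in Corollary~\ref{cor:main} is optimal for $G$ and that its image is a maximum clique of $H$~\cite[Lemma~4.1]{Rob}. He derives this from the bounds of Delsarte and Hoffman. It can also be read off from~\eqref{eq:B}. As usual, $\chi$ and $\omega$ denote the chromatic and clique numbers.

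\begin{lemma}
Let $G$ and $H$ be primitive strongly regular graphs with equal adjacency cosines. If a coloring $\varphi$ from $G$ to $H$ has $c$ vertices in its image, then $c=1-k/\tau=\chi(G)=\omega(H)$.
\end{lemma}

\begin{proof}
Here $C=\emptyset$ for every $v$. By~\eqref{eq:B}, each vertex has $-\tau$ neighbors in each of the $c-1$ color classes other than its own, so $c=1-k/\tau$. If $\chi(G)<c$, then $G$ would also map onto a smaller clique of $H$, contrary to the count just made. Finally, a clique $S$ of $H$ satisfies $0\le\|\sum_{x\in S}p_x\|^2=|S|\big(1+(|S|-1)\alpha\big)$, so $|S|\le1-1/\alpha=c$.
\end{proof}

\section{A Generalization}\label{sec:general}

Roberson observed that $H$ need not be strongly regular, provided that the vectors $p_x$ exist~\cite[Theorem~6.1]{Rob}. Our proof allows the hypothesis on $G$ to be weakened as well. The proof of Theorem~\ref{thm:main} never counts common neighbors of adjacent vertices, and for non-neighbors it needs only a lower bound.

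\begin{theorem}\label{thm:general}
Let $1\le\mu\le k$. Let $G$ be a $k$-regular graph with least eigenvalue $\tau$ and connected complement, in which any two non-neighbors have at least $\mu$ common neighbors. Define $\alpha$ and $\beta$ by~\eqref{eq:cosines}. Let $H$ be a graph with adjacency matrix $A_H$ such that $I+\alpha A_H+\beta'\bar A_H$ is positive semidefinite, and let $\varphi$ be a homomorphism from $G$ to $H$.
\begin{enumerate}
\item If $\beta>\beta'$, then $\varphi$ is a coloring.
\item If $\beta=\beta'$, then either $\varphi$ is a coloring, or $\varphi(u)\sim\varphi(v)$ holds exactly when $u\sim v$.
\end{enumerate}
\end{theorem}

\begin{proof}
The proof of Lemma~\ref{lem:counts} uses only that $G$ is $k$-regular with least eigenvalue $k\alpha$ and that the vectors $p_x$ exist. The first two paragraphs of the proof of Theorem~\ref{thm:main} then apply with ``at least $\mu$'' in place of ``$\mu$'' common neighbors. They prove the first claim, and when $\beta=\beta'$ they show that any $v$ with $C\ne\emptyset$ has neighborhood $B$. A non-neighbor of such a vertex $v$ lies in $F\cup C$, so its own set $C$ is also nonempty. As the complement of $G$ is connected, either $C=\emptyset$ for all $v$, or every $v$ has neighborhood $B$. These are the two alternatives of the second claim.
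\end{proof}

In the last alternative, vertices with equal images have equal neighborhoods. If no two vertices of $G$ have equal neighborhoods, then $\varphi$ is an isomorphism onto an induced subgraph. This is the case when $G$ is primitive strongly regular, so Theorem~\ref{thm:general} contains Roberson's generalization.

\section{Discussion}

When $C$ is empty, Equation~\eqref{eq:B} is the familiar fact that, in a coloring meeting Hoffman's bound~\cite{Hof}, each vertex has $-\tau$ neighbors in every other color class. Our proof comes from keeping this identity when $C$ is not empty. The equation $AQ=\tau Q$ behind it is equivalent to~\cite[Lemma~3.2]{Rob}. It belongs to the method of pulling back optimal vector colorings, developed by Godsil, Roberson, Rooney, \v{S}\'amal \& Varvitsiotis~\cite{GRRSV}.

The comparison based on~\eqref{eq:B} is not the connectivity theorem of~\cite{GGHR} in another form, since it works where second neighborhoods are disconnected. For an example, take a primitive strongly regular graph $H$, and form $G$ by replacing each vertex with two non-adjacent twins and each edge with a $K_{2,2}$. This doubles $k$, $\tau$ and the lower bound $\mu$, and leaves $\alpha$ and $\beta$ unchanged. So Theorem~\ref{thm:general} applies to all homomorphisms from $G$ to $H$, including the natural projection, which is not a coloring. Yet the second neighborhood of every vertex of $G$ is disconnected, because the twin of that vertex is isolated in it.

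\end{document}
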